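\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={5.8in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cc}{\textsc{Correlation Clustering}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Prv}{\mathrm{Pr}_v}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Me}{\mathrm{Me}}

\begin{document}
\title{Constantly Many Rounds of Sherali-Adams Have Integrality Gap Exactly $4/3$ for Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
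In \cc, every edge of a complete graph carries a sign, and we look for a partition of the vertices that disagrees with as few signs as possible. Cohen-Addad, Lee, and Newman~\cite{CLN22} proved that $O(1/\eps^2)$ rounds of the Sherali-Adams hierarchy have integrality gap at most $1.994+\eps$. Later work moved to the exponentially large cluster LP, whose gap was recently shown to be $4/3$~\cite{CCL24,AK26}.

We determine the gap of the hierarchy itself. There is an absolute constant $r_0$ such that, for every $r\ge r_0$, the $r$-round relaxation has integrality gap exactly $4/3$. No error term remains, although every fixed level is weaker than the cluster LP by a constant factor on some instances. We convert a Sherali-Adams solution into a cluster LP solution with an error that is a small fraction of its \emph{defect}, which measures how far it is from a rigid half-integral structure. We then show that the defect pays for this error.
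\end{abstract}

\section{Introduction}

\cc, introduced by Bansal, Blum, and Chawla~\cite{BBC04}, models the task of grouping objects from pairwise judgments of similarity. The input is a complete graph whose edges are marked $+$ or $-$. A partition of the vertices pays one for each $+$edge that it cuts and one for each $-$edge that it does not cut, and we want the cheapest partition.

Most progress on the problem has come from linear programming. Roundings of the standard LP gave the ratios $4$~\cite{CGW05}, $2.5$~\cite{ACN08}, and $2.06$~\cite{CMSY15}, and the gap of that LP is at least $2$. Cohen-Addad, Lee, and Newman~\cite{CLN22} went below $2$. Their main theorem gives a $(1.994+\eps)$-approximation, and it bounds the integrality gap of $O(1/\eps^2)$ rounds of Sherali-Adams by $1.994+\eps$.

The approximation ratio has since dropped to $1.73+\eps$~\cite{CLLN23}, $1.485+\eps$~\cite{CCL24}, and $1.3865+\eps$~\cite{GS26}. The last two algorithms round the \emph{cluster LP} of Cao et al.~\cite{CCL24}, which has a variable for every set of vertices and a gap of at least $4/3$. Very recently, Azizeddin and Kipouridis~\cite{AK26} proved that its gap is exactly $4/3$, and they reached the ratio $4/3-10^{-63}$ by adding a semidefinite program.

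These results use other relaxations, and we know of no stated improvement on $1.994+\eps$ for the relaxation of~\cite{CLN22}. Hierarchies are used to solve the cluster LP approximately~\cite{CCL24}, so one may expect a gap of at most $4/3+\eps$ after a number of rounds that grows as $\eps\to0$. We prove that the gap reaches $4/3$ after finitely many rounds and never improves again.

\begin{theorem}\label{thm:main}
There is an absolute constant $r_0$ such that, for every $r\ge r_0$, the integrality gap of the $r$-round Sherali-Adams relaxation of \cc{} is exactly $4/3$.
\end{theorem}

Thus one explicit LP of polynomial size has the same gap as the cluster LP, which is NP-hard to solve exactly~\cite{GS26}. The theorem concerns the relaxation and does not improve the approximation ratio of~\cite{AK26}. Its upper bound uses two guarantees from that paper (Theorem~\ref{thm:AK}), whose proof there is computer-assisted. Our $r_0$ is very large, and we do not compute it.

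The theorem cannot be proved by comparing the values of the two LPs. On stars their ratio stays bounded away from $1$ for every fixed $r$ (Section~\ref{sec:covers}), and on the tight instances there is no room for such a loss. We use two techniques to deal with this.

\begin{itemize}
\item We define the \emph{defect} $\Lambda$ of a Sherali-Adams solution, and we turn the solution into one for the cluster LP while losing only $\eps\Lambda$. The defect can be arbitrarily small compared with the LP value, and then the conversion is correspondingly accurate. Each vertex names its cluster by the first member that it finds in a short random list. The vertices with a given name are rounded by a version of \emph{correlated rounding} that has relative error. See Sections~\ref{sec:algo} and~\ref{sec:loss}.

\item We show that in a smallest counterexample, every cluster LP solution is at distance $\Omega(\Lambda)$ from the Sherali-Adams solution, with a constant that does not depend on $r$. The savings of~\cite{AK26} do not suffice for this, since they are quadratic in the deviation of an edge from $1/2$ while the defect is linear. We find two more sources of savings. If the clusters containing a vertex vary in size, we gain by favoring the larger ones. If a cluster omits a vertex that is adjacent to almost all of it, we gain by adding that vertex. See Section~\ref{sec:defect}.
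\end{itemize}

\subsection{Further Related Work}

Correlated rounding comes from work on CSPs~\cite{BRS11,GS11,RT12} and was brought to \cc{} in~\cite{CLN22}. Its additive error was later absorbed by preclustering~\cite{CLLN23,CCL24}, at the price of a factor $1+\eps$.

Several of our steps adapt known ideas. Naming a set by its first element in a shared random order is the sampling idea of~\cite{Bro97,KT02}. The sets from which our lists are drawn grow by a threshold rule like the one in the localization of~\cite{GS26}, and we stop at a random level, as in~\cite{CKR05}. Covariances within the cluster of a vertex are used in the pivot analyses of~\cite{CCL24,GS26}. Moves of single vertices and the structure of nearly half-integral solutions are used in~\cite{AK26}, in different forms.

For the lower bound, Cao et al.~\cite{CCL24} introduced line graphs as gap instances and suggested that the \textsc{Max-Cut} gaps of~\cite{CMM09} should extend them to Sherali-Adams. Section~\ref{sec:lower} follows that suggestion. Our main contribution is the upper bound.

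\section{Preliminaries}

An instance is a complete graph on $V$ with edge set $E^+\cup E^-$, and $\OPT$ is its optimal cost. Let $N(v)$ consist of $v$ and its $+$neighbors, and let $d_v=|N(v)|$. We write $a_+=\max(a,0)$. The notations $A\lesssim B$ and $O(\cdot)$ hide absolute constants only.

\subsection{The Sherali-Adams Relaxation}

We use the relaxation of~\cite{CLN22}, always with $r\ge3$. An \emph{$r$-round solution} assigns to every set of at most $r$ vertices a distribution over its partitions, and these distributions agree under restriction. Hence any event that involves at most $r$ vertices has a well-defined probability. Let $X_{uv}$ indicate that $u$ and $v$ are in the same cluster, with $X_{vv}=1$. Put $y_{uv}=\Pr[X_{uv}=1]$ and $x_{uv}=1-y_{uv}$. The objective is $\lp(y)=\sum_e\lp_e$, where $\lp_e=x_e$ on $E^+$ and $\lp_e=y_e$ on $E^-$. The integrality gap is the least $\alpha$ such that $\OPT\le\alpha\,\lp(y)$ for all instances and all $r$-round solutions.

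Following~\cite{AK26}, let
\[
D_e=\begin{cases}x_e(x_e-\frac12)^2,&e\in E^+,\\ y_e,&e\in E^-,\end{cases}
\qquad D_v=\sum_{w\ne v}D_{vw},\qquad D(y)=\sum_eD_e .
\]

\subsection{The Cluster LP}\label{sec:covers}

A solution of the cluster LP, or a \emph{cover}, gives weights $z_S\ge0$ to the nonempty sets $S\subseteq V$ so that $\sum_{S\ni v}z_S=1$ for every $v$. Put $y^z_{uv}=\sum_{S\ni u,v}z_S$ and $x^z_{uv}=1-y^z_{uv}$. We define $\lp(y^z)$ and $D(y^z)$ by the formulas above. We write $\Prv$, $\E_v$, $\Var_v$, and $\Cov_v$ for the distribution that picks $S\ni v$ with probability $z_S$.

The next theorem consists of Theorem~4.1 of~\cite{AK26} and the guarantee for its pivot phase, which is inequality~(4.3) there with $W=V$.

\begin{theorem}[\cite{AK26}]\label{thm:AK}
Every cover $z$ satisfies
\begin{align}
\OPT&\le\tfrac43\lp(y^z)-10^{-4}D(y^z),\label{eq:AK1}\\
\OPT&\le\sum_{e\in E^+}b^+(x^z_e)+\sum_{e\in E^-}b^-(x^z_e).\label{eq:AK2}
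\end{align}
Here $b^+,b^-$ are functions on $[0,1]$ with $b^-(x)\le3(1-x)$, $b^+(x)\le2$, and
\[
b^+(x)=x\left(\tfrac43+\tfrac87(x-\tfrac12)+\tfrac8{25}(x-\tfrac12)^2\right)\quad\text{for }x\le\tfrac56 .
\]
\end{theorem}

To see that the two relaxations differ, let $E^+$ be a star with $m$ leaves. In any set, the $+$edges outnumber the $-$edges by at most one, and only if the set contains the center. So every cover costs at least $m-1$. An $r$-round solution can join each leaf to the center with probability $1/(r-1)$ and never join two leaves, at cost $m(r-2)/(r-1)$. This also shows that $r_0\ge5$.

\subsection{The Defect of a Solution}

Fix $\theta=1/100$ and $K=1000$ throughout. Given an $r$-round solution, call a $+$edge \emph{short} if $x_e\le\theta$ and \emph{medium} if $|x_e-\frac12|\le\theta$. Call a $-$edge \emph{far} if $y_e\le\theta$. All other edges are \emph{bad}, and they satisfy $D_e\ge\theta^3$.

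Among the vertices $w$ with $d_v/3\le d_w\le3d_v$, let $\Sh(v)$ consist of $v$ and those joined to $v$ by a short edge, and let $\Me(v)$ consist of those joined to $v$ by a medium edge. For $w,p\in\Me(v)$, put $s_v(w,p)=\Pr[X_{vw}=X_{vp}]$. The local distribution on $\{v,w,p\}$ gives
\begin{equation}\label{eq:s}
y_{wp}\le s_v(w,p)\le1-y_{vw}-y_{vp}+2y_{wp}.
\end{equation}
The ordered pair $(w,p)$ is a \emph{wedge} at $v$ if $wp$ is far or bad. If $wp$ is far, we also call $w$ and $p$ \emph{partners} at $v$. By~\eqref{eq:s},
\begin{equation}\label{eq:wedge}
\text{partners have }s_v\le4\theta,\quad\text{and every pair with }s_v\le40\theta\text{ is a wedge.}
\end{equation}
A vertex of $\Me(v)$ is \emph{anchored} if it has at least $d_v/K$ partners at $v$. A vertex of $N(v)$ is \emph{loose} for $v$ if it is neither anchored nor in $\Sh(v)$. The \emph{defect} is $\Lambda=\sum_v\Lambda_v$, where
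\[
\Lambda_v=D_v+|\{w:w\text{ is loose for }v\}|+\frac1{d_v}\sum_{\text{wedges }(w,p)\text{ at }v}s_v(w,p).
\]
When $\Lambda_v$ is small, $N(v)$ splits into a few groups that join and leave the cluster of $v$ almost as units.

\begin{lemma}\label{lem:classes}
For every $v$, the vertices of $N(v)$ that are not loose can be partitioned into at most $K+1$ \emph{classes}, at most two of which are declared \emph{core} classes, so that the following hold.
\begin{enumerate}
\item[(a)] $\sum_{\text{classes }C}\sum_{w,w'\in C}\Pr[X_{vw}\ne X_{vw'}]\lesssim d_v\Lambda_v$.
\item[(b)] The sum of $y_{vw}$ over the vertices $w\in V$ that lie in no class is at most $\Lambda_v$.
\item[(c)] Each core class has at least $d_v/(2K^2)$ vertices. Draw one uniform vertex from each core class, independently, and let $\nu_v$ be the probability that no drawn vertex is in the cluster of $v$. Then $d_v\nu_v\lesssim\Lambda_v$.
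\end{enumerate}
\end{lemma}

\begin{proof}
One class is $\Sh(v)$. Choose a maximal set of anchored vertices with pairwise disjoint sets of partners. It has at most $K$ members. Assign each anchored vertex to a member with which it shares a partner. This defines the other classes. By~\eqref{eq:wedge}, $\Pr[X_{vw}\ne X_{vw'}]\le16\theta$ within each of them.

Part (b) follows from the definition of $\Lambda_v$. For $w,w'\in\Sh(v)$ we have $\Pr[X_{vw}\ne X_{vw'}]\le x_{vw}+x_{vw'}$, and $\sum_{w\in\Sh(v)}x_{vw}\lesssim D_v$. Let $w,w'$ share another class, and let $p$ be a partner of $w$. Then $s_v(w',p)\le20\theta$, so $(w',p)$ is a wedge, and
\[
\Pr[X_{vw}\ne X_{vw'}]\le s_v(w,p)+s_v(w',p).
\]
Averaging over the at least $d_v/K$ choices of $p$ and summing over $w,w'$ proves (a).

For (c), if at least $d_v/(2K)$ vertices are loose, take no core class. Then $\nu_v=1$ and $d_v\lesssim\Lambda_v$. Otherwise, the largest class $C$ has at least $d_v/(2K^2)$ vertices. If $C=\Sh(v)$, make it the only core class, so that $d_v\nu_v\lesssim D_v$. If not, fix $w\in C$. At least $d_v/(2K)$ of its partners are anchored, so some class $C'$ contains at least $d_v/(2K^2)$ of them. Every pair in $C\times C'$ has $s_v\le36\theta$ and is a wedge; in particular $C'\neq C$. With $C$ and $C'$ as core classes, $\nu_v$ is at most the average of $s_v$ over $C\times C'$.
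\end{proof}

\section{Algorithm}\label{sec:algo}

We now describe how an $r$-round solution is turned into a cover. The parameters are integers $R,L,J,Q\ge3$ and a real $\eta>0$. They will be chosen in this order, and $r$ will be large in terms of all of them.

Call a $+$edge \emph{balanced} if the degrees of its endpoints are within a factor $L$, and \emph{lopsided} otherwise. For a vertex $\ell$, let $U_0(\ell)$ consist of $\ell$ and its balanced neighbors, and let
\[
U_{j+1}(\ell)=U_j(\ell)\cup\{v:v\text{ has at least }d_v/J\text{ balanced neighbors in }U_j(\ell)\}.
\]

\begin{claim}\label{clm:U}
Let $M=(1+JL)^J$. Then $|U_J(\ell)|\le Md_\ell$, and each $v$ lies in $U_J(\ell)$ for at most $Md_v$ vertices $\ell$. If $v\in U_J(\ell)$, then $d_\ell\le L^{J+1}d_v$.
\end{claim}

\begin{proof}
Let each $u\in U_j(\ell)$ send $J/d_v$ to each balanced neighbor $v$. It sends at most $JL$ in total, and every new vertex receives at least $1$. This proves the first bound. Next, let $n_j(v)=|\{\ell:v\in U_j(\ell)\}|$. Then $n_0(v)\le d_v$ and $n_{j+1}(v)\le n_j(v)+(J/d_v)\sum_un_j(u)$, where $u$ ranges over the balanced neighbors of $v$. By induction, $n_j(v)\le(1+JL)^jd_v$. Finally, every vertex of $U_J(\ell)$ is within $J+1$ balanced edges of $\ell$.
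\end{proof}

Ideally, every vertex would name its cluster by the member that comes first in a common random order. In an $r$-round solution, a vertex can inspect only boundedly many candidates. Simply truncating the order fails with positive probability even when $\Lambda=0$. We therefore wait until every core class has supplied a candidate, and we truncate each class separately.

\medskip\noindent\textbf{Algorithm 1} (from an $r$-round solution to a cover).
\begin{enumerate}
\item Every vertex $\ell$ emits \emph{tokens} with \emph{source} $\ell$ at the times of an independent Poisson process of rate $1$. Each token gets an independent uniform \emph{level} $j\in\{0,\dots,J-1\}$. A vertex $v$ \emph{sees} the token if $v\in U_j(\ell)$.
\item The \emph{probe} of $v$ consists of the first token from each core class of $v$ and, once these have all arrived, the next $R$ tokens with source in $N(v)$. Let $\tau_v$ be the time of its last token.
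\item The tokens seen by $v$ fall into at most $K+3$ \emph{types} according to their source: one for each class of $v$, one for the loose vertices, and one for $V\setminus N(v)$. The \emph{list} of $v$ holds the tokens that are among the first $Q$ of their type and arrive by time $\tau_v$.
\item The \emph{label} of $v$ is the earliest token on its list whose source is in the cluster of $v$, if there is one. Let $Y_{v,t}$ indicate that the label of $v$ is $t$. For fixed tokens, this is a function of the partition of at most $(K+3)Q+1$ vertices.
\item For each listed token $t$, with source $\ell$, apply Lemma~\ref{lem:rounding} to $(Y_{v,t})_{v\in U_J(\ell)}$. The parts are the classes of $\ell$ and the rest of $U_J(\ell)$. Let $S_t$ be the resulting random set.
\item With the tokens fixed, set $z_S=\sum_t\Pr[S_t=S]$ for nonempty $S$. Add weight to singletons until every vertex has total weight $1$.
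\end{enumerate}

Step 5 uses the following lemma, which is proved in Section~\ref{sec:rounding}.

\begin{lemma}\label{lem:rounding}
Let $U$ be partitioned into $q$ parts. Let $(Y_v)_{v\in U}$ be $0$-$1$ variables with consistent joint distributions on all subsets of size at most $q+q/\eta^2+2$. Then there is a random set $S\subseteq U$ such that $\Pr[v\in S]=\E Y_v$ for all $v$, and
\[
\sum_{v,w\in U}\bigl|\Pr[v,w\in S]-\E[Y_vY_w]\bigr|\le\eta q\sum_{\text{parts }C}\ \sum_{v,w\in C}\Pr[Y_v\ne Y_w].
\]
\end{lemma}

A vertex has at most one label, and the lemma preserves marginals. So each vertex has weight at most $1$ before singletons are added, and the output is a cover.

\section{Analysis}\label{sec:analysis}

In this section we derive the upper bound of Theorem~\ref{thm:main} from two lemmas.

\subsection{Setup}

Suppose that the gap of $r$ rounds exceeds $4/3$. Fix a \emph{smallest counterexample}: an instance with the fewest vertices that has an $r$-round solution with
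\begin{equation}\label{eq:counter}
\OPT>\tfrac43\lp(y).
\end{equation}
For $T\subseteq V$, let $\cost(T)$ count the $+$edges leaving $T$ and the $-$edges inside $T$, and put
\[
F(T)=\tfrac43\sum_{e:\,e\cap T\ne\emptyset}\lp_e-\cost(T).
\]
If $T$ is nonempty, we can use it as a cluster and apply minimality to the restriction of $y$ to $V\setminus T$. This gives $\OPT\le\frac43\lp(y)-F(T)$. Hence
\begin{equation}\label{eq:stuck}
F(T)\le0\quad\text{for all }T\subseteq V.
\end{equation}
Taking $T=\{v\}$ gives $\sum_{w\notin N(v)}y_{vw}\le d_v$, and so
\begin{equation}\label{eq:mass}
\sum_{w\in V}y_{vw}\le2d_v\quad\text{for all }v.
\end{equation}

We compare a cover $z$ with $y$ in two ways:
\[
\loss(z)=\sum_{e\in E^+}(y_e-y^z_e)_++\sum_{e\in E^-}(y^z_e-y_e)_+,\qquad
\Delta(z)=\sum_e|y^z_e-y_e|.
\]
The next two lemmas are proved in Sections~\ref{sec:loss} and~\ref{sec:defect}.

\begin{lemma}\label{lem:loss}
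For every $\eps>0$ there is $r(\eps)$ such that, for $r\ge r(\eps)$, every $r$-round solution satisfying~\eqref{eq:mass} has a cover $z$ with $\loss(z)\le\eps\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:defect}
There is an absolute constant $C_0>0$, independent of $r$, such that in a smallest counterexample every cover $z$ satisfies $\Lambda\le C_0\Delta(z)$.
\end{lemma}

\subsection{Finishing Off}

Let $\eps=1/(2C_0)$ and $r_0=r(\eps)$. Suppose that there is a counterexample for some $r\ge r_0$. Take a smallest one, and let $z$ be the cover of Lemma~\ref{lem:loss}. By~\eqref{eq:AK1} and~\eqref{eq:counter},
\[
0<\lp(y^z)-\lp(y)=2\,\loss(z)-\Delta(z).
\]
Therefore $\Delta(z)<2\eps\Lambda\le\Delta(z)$, a contradiction. So the gap is at most $4/3$ for all $r\ge r_0$. Together with Lemma~\ref{lem:lower}, this proves Theorem~\ref{thm:main}.

\section{Bounds for the Loss}\label{sec:loss}

In this section we prove Lemma~\ref{lem:loss}. Probabilities are taken first in a local distribution, with all sampled vertices and tokens fixed, and then averaged over the samples. Each event involves a number of vertices that is bounded in terms of the parameters.

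\subsection{Probes and Lopsided Edges}

Draw one uniform vertex from each core class of $v$ and $m$ uniform vertices from $N(v)$, all independently. We say that this sample \emph{misses} if none of its vertices is in the cluster of $v$. The sources of the probe of $v$ form such a sample with $m=R$.

\begin{claim}\label{clm:miss}
$\sum_{u\in N(v)}\Pr[X_{uv}=1\text{ and the sample misses}]\lesssim\Lambda_v/m$.
\end{claim}

\begin{proof}
Regard $u$ as one more uniform vertex of $N(v)$. The sum is $d_v$ times the probability that no core vertex of the sample is in the cluster and that, of the $m+1$ other draws, only the last one is. By symmetry among these draws, this probability is at most $\nu_v/(m+1)$. Now apply Lemma~\ref{lem:classes}(c).
\end{proof}

\begin{claim}\label{clm:lopsided}
$\sum_{e\text{ lopsided}}y_e\lesssim\Lambda/\sqrt L$.
\end{claim}

\begin{proof}
Let $uv$ be a $+$edge with $d_v>Ld_u$, and take a sample for $v$ with $m=\lceil\sqrt L\rceil$. If $X_{uv}=1$, then either the sample misses or $X_{up}=1$ for a sampled vertex $p$. By Claim~\ref{clm:miss}, the first case contributes $O(\Lambda/\sqrt L)$ in total. Each $p$ is uniform in a set of size at least $d_v/(2K^2)$, so~\eqref{eq:mass} gives $\E y_{up}\le4K^2/L$. Thus the second case contributes $O(1/\sqrt L)$ per edge. There are at most $\Lambda$ lopsided edges, because $u$ is loose for $v$.
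\end{proof}

\subsection{Handling Mismatched Labels}

An edge $uv$ is \emph{mismatched} if $X_{uv}=1$ but $u$ and $v$ do not have a common label. A common label implies $X_{uv}=1$. So, for fixed tokens,
\begin{equation}\label{eq:common}
\sum_t\E[Y_{u,t}Y_{v,t}]=y_{uv}-\Pr[uv\text{ is mismatched}].
\end{equation}

Consider the tokens whose source and level lie in a fixed set of pairs. Let $\rho$ be their total rate, and let $Z$ count those that arrive by time $\tau_v$. The time $\tau_v$ is at most a sum of $R+2$ exponential variables, each of rate at least $d_v/(2K^2)$. Inserting tokens cannot increase $\tau_v$. Hence the Mecke formula for Poisson processes gives
\begin{equation}\label{eq:count}
\E Z\le\rho\,\E\tau_v\lesssim\frac{\rho R}{d_v},\qquad
\E[Z(Z-1)]\le\rho^2\,\E\tau_v^2\lesssim\frac{\rho^2R^2}{d_v^2}.
\end{equation}

\begin{claim}\label{clm:mismatch}
$\displaystyle\sum_{e\in E^+}\Pr[e\text{ is mismatched}]\lesssim\Bigl(\frac1R+\frac R{\sqrt L}+\frac RJ+\frac{MR^2}Q\Bigr)\Lambda$.
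\end{claim}

\begin{proof}
Claim~\ref{clm:lopsided} accounts for the lopsided edges. Let $uv$ be balanced, and work in the local distribution on $u$, $v$, and the sources of their lists and probes. Suppose that $X_{uv}=1$, and call a token of these lists and probes a \emph{hit} if its source is in the cluster of $u$ and $v$. If $uv$ is mismatched, then one of the following holds, possibly after exchanging $u$ and $v$.
\begin{enumerate}
\item[(i)] The probe of $v$ contains no hit.
\item[(ii)] The probe of $v$ contains a hit whose source is a lopsided neighbor of $v$.
\item[(iii)] Some hit that arrives by time $\tau_v$ is seen by $u$ and not by $v$.
\item[(iv)] Some hit that arrives by time $\tau_v$ is seen by $v$ but is not on its list, and the first token of the same type is not a hit.
\end{enumerate}
Indeed, suppose that none holds. As (iv) fails, whenever $v$ sees a hit by time $\tau_v$, it has a label that is no later than that hit. As (i) and (ii) fail, such a hit exists. So $v$ has a label, and likewise $u$. If the label of $u$ were earlier than that of $v$, then $v$ would see it because (iii) fails, a contradiction. By symmetry the two labels agree.

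Now fix $v$ and sum the probability of each case over its balanced neighbors $u$.

Case (i) contributes $O(\Lambda_v/R)$ by Claim~\ref{clm:miss}. Case (ii) contributes at most $R$ times the sum of $y_{v\ell}$ over the lopsided edges $v\ell$. Over all $v$, this is $O(R\Lambda/\sqrt L)$.

In case (iii), the source $\ell$ of the hit lies in no class of $v$, since otherwise $v\in U_0(\ell)$. For all but at most one of the levels $j$ with $v\notin U_j(\ell)$, fewer than $d_v/J$ balanced neighbors of $v$ lie in $U_j(\ell)$. So there are at most $2d_v$ relevant pairs $(u,j)$. Tokens with source $\ell$ and level $j$ have rate $1/J$. By~\eqref{eq:count} and Lemma~\ref{lem:classes}(b), the contribution is
\[
\lesssim\sum_{\ell\text{ in no class of }v}y_{v\ell}\cdot2d_v\cdot\frac R{Jd_v}\lesssim\frac RJ\Lambda_v .
\]

In case (iv), consider one type, with rate $\rho\le Md_v$ and count $Z$. The number of its unlisted tokens up to time $\tau_v$ is $(Z-Q)_+\le Z(Z-1)/Q$. Condition on all arrival times, on the types of the tokens seen by $v$, and on the sources of the unseen tokens. This determines $\tau_v$ and $Z$, while the sources within each type remain independent. If the type is a class $C$, then $\rho=|C|$, and a given unlisted token causes (iv) with probability at most $\rho^{-2}\sum_{w,w'\in C}\Pr[X_{vw}\ne X_{vw'}]$. In the other two types, each source has probability at most $1/\rho$, so a given token is a hit with probability at most $\Lambda_v/\rho$ by Lemma~\ref{lem:classes}(b). There are at most $d_v$ choices of $u$. By~\eqref{eq:count} and Lemma~\ref{lem:classes}(a), the contribution is $O(MR^2\Lambda_v/Q)$.
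\end{proof}

We may assume $\eps\le1$. Choose $R$, $L$, $J$, and $Q$ in turn so that the sum in Claim~\ref{clm:mismatch} is at most $\eps\Lambda/2$.

\subsection{Incorporating the Rounding Error}

For a listed token $t$, let $\delta_t=\sum_C\sum_{v,w\in C}\Pr[Y_{v,t}\ne Y_{w,t}]$, where $C$ ranges over the parts used in Step 5.

\begin{claim}\label{clm:delta}
$\E\sum_t\delta_t\lesssim MRL^{J+1}\Lambda$.
\end{claim}

\begin{proof}
We bound the expected number of triples $(t,v,w)$ with $v,w$ in one part, $Y_{v,t}=1$, and $Y_{w,t}=0$. Let $\ell$ be the source of $t$. Then $X_{\ell v}=1$ and $t$ arrives by time $\tau_v$. By~\eqref{eq:count}, $\ell$ emits $O(R/d_v)$ such tokens in expectation. There are three cases.

If $v$ lies in no class of $\ell$, we use $|U_J(\ell)|\le Md_\ell$ to count the choices of $w$. By Claim~\ref{clm:U} and Lemma~\ref{lem:classes}(b), these triples contribute $O(MRL^{J+1}\Lambda_\ell)$ for each $\ell$.

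If $v,w$ share a class of $\ell$ and $X_{\ell w}=0$, then $d_v\ge d_\ell/3$, and Lemma~\ref{lem:classes}(a) bounds the contribution by $O(R\Lambda_\ell)$.

If $v,w$ share a class of $\ell$ and $X_{\ell w}=1$, then $vw$ is mismatched and $t$ is the label of $v$. For fixed $(v,w)$, these events are disjoint over all tokens. So the total over all $\ell$ is at most $2\sum_e\Pr[e\text{ is mismatched}]\le\eps\Lambda+2\sum_{e\in E^-}y_e\lesssim\Lambda$.
\end{proof}

By~\eqref{eq:common} and Lemma~\ref{lem:rounding}, the output of Algorithm 1 satisfies
\[
\E\,\loss(z)\le\eps\Lambda/2+\eta(K+2)\,\E\sum_t\delta_t .
\]
By Claim~\ref{clm:delta}, this is at most $\eps\Lambda$ for a small enough $\eta$ that depends only on $\eps$. Finally, take $r(\eps)$ so large that all the local distributions used above and in Step 5 exist. Some outcome of the tokens then has $\loss(z)\le\eps\Lambda$, which proves Lemma~\ref{lem:loss}.

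\section{Bounds for the Defect}\label{sec:defect}

In this section we prove Lemma~\ref{lem:defect}. Throughout, $y$ is a smallest counterexample. We use its local distributions only on triples, so no constant depends on $r$.

\subsection{Edge Values}

Let $\Gamma(y)=\sum_{e\in E^+}x_e(x_e-\frac12)$. Each of $\lp$, $D$, and $\Gamma$ changes by $O(\Delta(z))$ when $y$ is replaced by $y^z$.

\begin{claim}\label{clm:edges}
Every cover $z$ satisfies
\[
D(y)+D(y^z)\lesssim\Delta(z),\qquad-\Gamma(y^z)\lesssim\Delta(z),\qquad\sum_Sz_S|F(S)|\lesssim\Delta(z).
\]
\end{claim}

\begin{proof}
The first bound follows from~\eqref{eq:AK1} and~\eqref{eq:counter}. The right side of~\eqref{eq:AK2} is at most $\frac43\lp(y^z)+\frac87\Gamma(y^z)+O(D(y^z))$, so~\eqref{eq:counter} gives the second bound. For the third, sets meeting an edge $e$ have total weight $1+x^z_e$, and sets cutting it have total weight $2x^z_e$. Hence
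\[
\sum_Sz_SF(S)=\sum_{e\in E^+}\bigl(\tfrac43x_e(1+x^z_e)-2x^z_e\bigr)+\sum_{e\in E^-}\bigl(\tfrac43y_e(1+x^z_e)-y^z_e\bigr).
\]
This is at least $\frac43\Gamma(y^z)-O(\Delta(z))$, and every $F(S)$ is nonpositive by~\eqref{eq:stuck}.
\end{proof}

\subsection{Cluster Sizes}

\begin{claim}\label{clm:sizes}
For every cover $z$ there is a cover $z'$ such that $\Delta(z')\lesssim\Delta(z)$ and, with variances taken in $z'$,
\[
\sum_v\frac{\Var_v(|S|)}{d_v}\lesssim\Delta(z).
\]
\end{claim}

\begin{proof}
Let $B\ge8$ be a constant. Hidden constants do not depend on $B$ until we fix it at the end.

\emph{Trimming.} Process each set $S$ of $z$ as follows. While $|S|\ge2$ and some $v\in S$ has $|S|>3d_v$ or $|S|<d_v/B$, split $v$ off as a singleton. Let $z'$ be the resulting cover, and write $y'=y^{z'}$, $\Delta=\Delta(z)$, and $\Delta'=\Delta(z')$. In a split of the first kind, at least two thirds of the separated edges are $-$edges. A split of the second kind separates fewer than $d_v/B$ edges and requires $d_v>B$. By Claim~\ref{clm:edges},
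\[
\Delta'\le O(\Delta)+P/B,\qquad\text{where }P=\sum_{v:\,d_v>B}d_vz'_{\{v\}}.
\]
Put $m(S)=|S|$ for $|S|\ge2$, and $m(\{v\})=\max(1,d_v/B)$. On the support of $z'$, we have $d_v/B\le m(\{v\})\le m(S)\le3d_v$ whenever $v\in S$. Let $W=\sum_v\Var_v(m)/d_v$.

Call $v$ \emph{thin} if $\E_v|S|<d_v/4$. Then $y'_{vw}\le1/3$ for at least a quarter of the vertices $w\in N(v)$. So $\sum_{v\text{ thin}}d_v\lesssim D(y')\lesssim\Delta'$. If $v$ is not thin and $d_v>B$, Chebyshev's inequality gives $z'_{\{v\}}\le64\Var_v(m)/d_v^2$. Hence $P\lesssim W+\Delta'$, and for $B$ large enough,
\begin{equation}\label{eq:trim}
\Delta'\lesssim\Delta+W/B .
\end{equation}

\emph{Biased rounding.} Let $\kappa>0$ satisfy $(3B)^\kappa\le2$. Repeatedly draw a set with probability proportional to $z'_Sm(S)^\kappa$, and make its unclustered vertices a cluster. Put
\[
h_v(S)=\frac{m(S)^\kappa}{\E_vm^\kappa}-1\in[-\tfrac12,1],\qquad a_{vu}=\E_v\bigl[h_v(S)\mathbf 1_{u\in S}\bigr].
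\]
Two vertices $u,v$ end up together exactly when the first drawn set that meets $\{u,v\}$ contains both. This has probability
\[
\pi_{uv}=\varphi(y'_{uv}+a_{uv},\,y'_{uv}+a_{vu}),\qquad\text{where }\varphi(s,t)=\frac{st}{s+t-st}\text{ and }\varphi(0,0)=0.
\]

Without the bias, the probability would be $\pi^0_e=y'_e/(2-y'_e)$. A $+$edge at distance $x$ would then cost
\[
\frac{2x}{1+x}=\tfrac43x-\tfrac89x(x-\tfrac12)+O\bigl(x(x-\tfrac12)^2\bigr),
\]
and a $-$edge would cost at most its LP value. By Claim~\ref{clm:edges}, the total would be at most $\frac43\lp(y)+O(\Delta')$.

Let $\sigma_e=\pm1$ be the sign of $e=uv$, and let $D'_e$ be its term in $D(y')$. The bias lowers the expected cost of $e$ by
\begin{equation}\label{eq:bias}
\sigma_e(\pi_e-\pi^0_e)\ge\tfrac49(a_{uv}+a_{vu})-O(D'_e)-\mathbf 1_{e\in E^+}\,O(\Var_uh_u+\Var_vh_v).
\end{equation}
To check this, first let $e$ be a $+$edge with $y'_e\in[\frac14,\frac34]$. Both arguments of $\varphi$ lie in $[\frac18,1]$, where $\varphi$ is smooth. Its partial derivatives at $(y'_e,y'_e)$ equal $(2-y'_e)^{-2}=\frac49+O(|y'_e-\frac12|)$. So~\eqref{eq:bias} follows from Taylor's theorem, using $(y'_e-\frac12)^2\le4D'_e$ and $a_{vu}^2\le\Var_vh_v$. For any other edge, $|a_{uv}|,|a_{vu}|\le\min(y'_e,1-y'_e)\lesssim D'_e$, and $\varphi$ is $1$-Lipschitz in each argument.

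\emph{Summing the savings.} The terms $a_{uv}+a_{vu}$ add up to $\sum_v\Cov_v(|S|,h_v)$. The functions $|S|$ and $m(S)$ differ only at $S=\{v\}$, where $|S|\le m(S)$ and $h_v\le0$. So $\Cov_v(|S|,h_v)\ge\Cov_v(m,h_v)$. As a function of $\log m$, the function $h_v$ has slope between $\kappa/2$ and $2\kappa$. Since $m\le3d_v$, we get
\[
\Cov_v(m,h_v)\ge\frac{\kappa\Var_v(m)}{6d_v},\qquad\Var_vh_v\le4\kappa^2\Var_v(\log m).
\]
For $s\in[1/B,3]$ and $t\in[1/4,3]$, we have $|\log(s/t)|\lesssim|s-t|\log B$. Taking $s=m/d_v$ and $t=\E_vm/d_v$ shows that $\Var_v(\log m)\lesssim\Var_v(m)\log^2B/d_v^2$ if $v$ is not thin. For thin $v$ we use $\Var_vh_v\le1$. Summing~\eqref{eq:bias} now gives
\[
\OPT\le\tfrac43\lp(y)+O(\Delta')-\tfrac2{27}\kappa W+O(\kappa^2W\log^2B).
\]
Take $\kappa=c/\log^2B$ for a small absolute constant $c$. By~\eqref{eq:counter} and~\eqref{eq:trim},
\[
W\lesssim\Delta'\log^2B\lesssim(\Delta+W/B)\log^2B .
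\]
Fixing $B$ large enough gives $W\lesssim\Delta$, and hence $\Delta'\lesssim\Delta$ and $P\lesssim\Delta$. Finally, $\sum_v\Var_v(|S|)/d_v\le2W+2P$.
\end{proof}

\subsection{Omitted Vertices}

Let $\Delta$ be the value $\Delta(z)$ of the cover given in Lemma~\ref{lem:defect}. From now on, $z$ denotes the cover that Claim~\ref{clm:sizes} produces from it. Put $k_v=\E_v|S|=\sum_wy^z_{vw}$. Call $v$ \emph{regular} if
\[
D_v+\sum_w|y^z_{vw}-y_{vw}|+\Var_v(|S|)/d_v\le\xi d_v .
\]
We choose the absolute constant $\xi>0$ so small that every regular $v$ is on at most $d_v/(3K)$ bad edges and satisfies
\[
0.48d_v\le k_v\le1.01d_v,\qquad\sum_wy_{vw}\le1.01k_v,\qquad\Prv\bigl[\,\bigl||S|-k_v\bigr|>0.01k_v\bigr]\le0.1 .
\]
By Claims~\ref{clm:edges} and~\ref{clm:sizes}, $\sum_{v\text{ irregular}}d_v\lesssim\Delta$.

A $+$edge $vw$ is \emph{clean} if it is short or medium, both its endpoints are regular, and $|y^z_{vw}-y_{vw}|\le\theta$. All but $O(\Delta)$ of the $+$edges are clean. A clean edge has $y^z_{vw}\ge0.48$, so some set containing it has size within one percent of both $k_v$ and $k_w$. Therefore $k_w\le1.03k_v$ and $d_w\le3d_v$, and symmetrically. In particular, $w\in\Sh(v)\cup\Me(v)$.

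For a regular $v$, call $S\ni v$ \emph{normal} for $v$ if
\begin{itemize}
\item $\bigl||S|-k_v\bigr|\le0.01k_v$, which implies $0.47d_v\le|S|\le1.03d_v$;
\item at most $d_v/K$ vertices of $S$ lie outside $\Sh(v)\cup\Me(v)$;
\item at most $d_v^2/K^2$ edges inside $S$ are far or bad.
\end{itemize}
Then
\begin{equation}\label{eq:normal}
\sum_{v\text{ regular}}d_v\Prv[S\text{ is not normal}]\lesssim\Delta .
\end{equation}
For the first condition, this follows from Chebyshev's inequality and Claim~\ref{clm:sizes}. For the second, it follows from Markov's inequality, because $y^z$ sums to $O(\Delta)$ over the $-$edges and the $+$edges that are not clean. For the third, let $f(S)$ count the far and bad edges inside $S$. A pair $(v,S)$ that meets the first condition and fails the third has $d_v\lesssim f(S)/|S|$. These pairs contribute $O(\sum_Sz_Sf(S))=O(\Delta)$.

If $S$ is normal for $v$, let $A(v,S)$ be the set of vertices $w\in\Me(v)\setminus S$ such that $vw$ is clean and $S$ contains at most $d_v/K$ of the partners of $w$ at $v$. In all other cases, let $A(v,S)=\emptyset$.

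\begin{claim}\label{clm:omitted}
$\sum_v\E_v|A(v,S)|\lesssim\Delta$.
\end{claim}

\begin{proof}
Put $\beta_e=\mathbf 1_{e\in E^+}-\frac43\lp_e$ and $\omega_e=\sigma_e+\beta_e$. Checking each edge separately shows that
\[
F(T)=\sum_{e\subseteq T}\omega_e-\sum_{w\in T}\sum_{p\ne w}\beta_{wp}.
\]
Every edge has $\beta_e\le y_e$ and $\omega_e\ge-7/3$. Short and medium edges have $\omega_e\ge1.32$.

Let $w\in A=A(v,S)$. No $p\in\Sh(v)$ is far from $w$, because $y_{wp}\ge y_{vw}-x_{vp}\ge0.48$. So if $p\in S$ and $wp$ is neither short nor medium, then $p\notin\Sh(v)\cup\Me(v)$, or $p$ is a partner of $w$, or $wp$ is bad. There are at most $3d_v/K\le0.01|S|$ such vertices $p$. It follows that
\[
\sum_{p\in S}\omega_{wp}\ge1.28|S|,\qquad\sum_{p\ne w}\beta_{wp}\le1.01k_w\le1.06|S| .
\]
Add each vertex of $A$ to $S$ independently with probability $1/30$, and call the result $T$. By~\eqref{eq:stuck} and $|A|\le d_v\le2.2|S|$,
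\[
0\ge\E F(T)\ge F(S)+\frac{0.2|S||A|}{30}-\frac73\cdot\frac{|A|^2}{2\cdot900}\ge F(S)+\frac{|S||A|}{300}.
\]
Thus $|A(v,S)|\le300|F(S)|/|S|$. Multiply by $z_S$, sum over all $S$ and $v\in S$, and apply Claim~\ref{clm:edges}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
The terms $D_v$ sum to $O(\Delta)$ by Claim~\ref{clm:edges}. The other two terms of $\Lambda_v$ are at most $d_v$ each, so irregular vertices contribute $O(\Delta)$. Each $+$edge at $v$ that is not clean accounts for at most one loose vertex and at most $2d_v$ wedges, so these edges also contribute $O(\Delta)$. It remains to consider regular vertices $v$ and their clean edges.

Let $w$ be loose for $v$, with $vw$ clean. Then $w\in\Me(v)$, and $w$ has fewer than $d_v/K$ partners. So $w\in A(v,S)$ whenever $S$ is normal and omits $w$. Since $\Prv[w\notin S]\ge0.48$, the number of such $w$ is $O(\E_v|A(v,S)|+d_v\Prv[S\text{ is not normal}])$. This sums to $O(\Delta)$ by Claim~\ref{clm:omitted} and~\eqref{eq:normal}.

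Now let $(w,p)$ be a wedge at $v$ with $vw$ and $vp$ clean. If $wp$ is bad, then $s_v(w,p)\lesssim D_{wp}$. If $wp$ is far, then by~\eqref{eq:s},
\[
s_v(w,p)\le\Prv[w\notin S,\ p\notin S]+|y^z_{vw}-y_{vw}|+|y^z_{vp}-y_{vp}|+2D_{wp}.
\]
For each $w$ we have $\sum_{v:\,w\in\Me(v)}1/d_v\le3$. So the terms $D_{wp}$ contribute $O(D(y))=O(\Delta)$ to $\Lambda$. The two middle terms contribute $O(\Delta)$ as well.

For the first term, suppose that a normal $S$ omits both $w$ and $p$. We claim that one of them is in $A(v,S)$. Otherwise, $S$ contains more than $d_v/K$ partners $p'$ of $w$ and more than $d_v/K$ partners $w'$ of $p$. By~\eqref{eq:wedge},
\[
s_v(p',w')\le s_v(p',w)+s_v(w,p)+s_v(p,w')\le12\theta,
\]
so every such pair $(p',w')$ is a wedge. The two sets of partners are therefore disjoint, and $S$ contains more than $d_v^2/K^2$ far or bad edges. This contradicts normality. Hence
\[
\Prv[w\notin S,\ p\notin S]\le\Prv[w\in A(v,S)]+\Prv[p\in A(v,S)]+\Prv[S\text{ is not normal}].
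\]
Sum over $(w,p)$, divide by $d_v$, and sum over $v$. The total is $O(\Delta)$ by Claim~\ref{clm:omitted} and~\eqref{eq:normal}. So $\Lambda\lesssim\Delta$.
\end{proof}

\section{Details of Correlated Rounding}\label{sec:rounding}

In this section we prove Lemma~\ref{lem:rounding}. We condition on a small set of seeds and track variances, as in~\cite{BRS11}. The relative error comes from keeping a separate potential for each part.

For a nonempty part $C$ and a seed set $I\subseteq U$, put
\[
\delta_C=\sum_{v,w\in C}\Pr[Y_v\ne Y_w],\qquad\Phi_C(I)=\sum_{v\in C}\E\,\Var(Y_v\mid Y_I).
\]
Start by placing in $I$, for each $C$, a vertex $w\in C$ with $\sum_{v\in C}\Pr[Y_v\ne Y_w]\le\delta_C/|C|$. Since $\E\,\Var(Y_v\mid Y_I)\le\E(Y_v-Y_w)^2$, we have $\Phi_C(I)\le\delta_C/|C|$. Because the variables are binary, adding any $w\in U$ to $I$ lowers $\Phi_C$ by exactly
\[
\sum_{v\in C}\E\,\frac{\Cov(Y_v,Y_w\mid Y_I)^2}{\Var(Y_w\mid Y_I)},
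\]
where $0/0=0$. Keep adding vertices as long as one of them lowers some $\Phi_C$ by more than $\eta^2\delta_C/|C|$. This stops after at most $q/\eta^2$ additions, so all the distributions involved exist. At the end, the Cauchy--Schwarz inequality gives, for any parts $C$ and $C'$,
\[
\sum_{v\in C,\,w\in C'}\E\,|\Cov(Y_v,Y_w\mid Y_I)|
\le\Bigl(|C'|\frac{\eta^2\delta_C}{|C|}\Bigr)^{1/2}\bigl(|C|\,\Phi_{C'}(I)\bigr)^{1/2}
\le\eta\sqrt{\delta_C\delta_{C'}} .
\]

Sample $Y_I$ from its local distribution. Then put each $v$ in $S$ independently with probability $\E[Y_v\mid Y_I]$. The marginals are exact, and the error on a pair $v\ne w$ is at most $\E\,|\Cov(Y_v,Y_w\mid Y_I)|$. The total error is at most $\eta(\sum_C\sqrt{\delta_C})^2\le\eta q\sum_C\delta_C$, as required.

\section{The Lower Bound}\label{sec:lower}

We use the Sherali-Adams gap for \textsc{Max-Cut} in the following form.

\begin{theorem}[\cite{FK07,CMM09}]\label{thm:maxcut}
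For every $r$ and $\eps>0$ there is a graph $H_0$ with the following properties. Every cut contains at most a $\frac12+\eps$ fraction of the edges. There are consistent distributions over the $2$-colorings of all sets of at most $2r$ vertices under which a uniformly random edge is monochromatic with probability at most $\eps$.
\end{theorem}

\begin{lemma}\label{lem:lower}
For every $r$, the integrality gap of $r$ rounds is at least $4/3$.
\end{lemma}

\begin{proof}
Take $H_0$ from Theorem~\ref{thm:maxcut} for a small $\eps$, and delete its isolated vertices. By averaging with the complementary colorings, we may assume that each vertex is red with probability $1/2$.

We first make the graph regular. Let $P$ be a common multiple of all products $\deg(a)\deg(b)$, and let $m\ge\eps^{-3}$ be an integer. Replace each vertex $a$ by $m\deg(a)$ copies. For each edge $ab$, join every copy of $a$ to every copy of $b$ by $P/(\deg(a)\deg(b))$ parallel edges. The resulting multigraph $H$ is $k$-regular with $k=mP$, and its multiplicities are at most $P\le\eps^3k$. Every edge of $H_0$ yields the same number of edges of $H$. So $H$ keeps both properties in Theorem~\ref{thm:maxcut}: local colorings are passed to the copies, and a cut of $H$ gives a random cut of $H_0$ by choosing a random copy of each vertex.

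Our instance has the edges of $H$ as its vertices. Two of them form a $+$edge if they share an endpoint. Let $h=|V(H)|$ and $Z=hk^2/2$. Each edge of $H$ meets at least $2(k-P)$ others, so $|E^+|\ge(1-\eps)Z$.

\emph{The fractional solution.} Order the endpoints of each edge of $H$. The edge chooses its first endpoint if that one is red, and its second endpoint otherwise. Edges that choose the same endpoint form a cluster. This defines an $r$-round solution that never joins a $-$edge. Two edges at $a$ are joined if $a$ is red and neither edge is monochromatic. As $H$ is regular, $\lp(y)\le(\frac12+2\eps)Z$.

\emph{Integral solutions.} A clustering costs $|E^+|-\sum_Sg(S)$, where $g(S)$ is the number of $+$edges minus the number of $-$edges inside the cluster $S$. Let $s=|S|$, let $n_a$ count the members of $S$ incident to $a\in V(H)$, and let $n^*=\max_an_a$. Then $g(S)\le\sum_an_a^2-s^2/2$. If $g(S)>0$, then $s\le4k$, because $\sum_an_a^2\le2sk$. At most $2/\eps$ vertices have $n_a>\eps s$. They span at most $2P/\eps^2\le2\eps k$ edges, so their values $n_a$ sum to at most $s+2\eps k$. Hence, if $g(S)>0$,
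\[
g(S)\le n^*(s+2\eps k)+2\eps s^2-s^2/2\le(n^*)^2/2+10\eps ks .
\]
For each cluster, pick a vertex $a$ with $n_a=n^*$ and assign those $n^*$ edges to it. If $a$ receives $p_ak$ edges in total, then $p_a\in[0,1]$ and $\sum_Sg(S)\le(\frac1h\sum_ap_a^2+10\eps)Z$.

Let $A\subseteq V(H)$ have $\alpha h$ vertices. Give each vertex $a$ an independent random sign with mean $\mathbf 1_{a\in A}-\alpha$. The bound on the resulting cut shows that at least an $\alpha^2-2\eps$ fraction of the edges lie inside $A$. So at most $(\alpha-\alpha^2/2+\eps)hk$ edges meet $A$. Taking $A=\{a:p_a>t\}$ for $t\in[0,1]$, we get
\[
\frac1h\sum_a(p_a-t)_+\le\alpha(1-t)-\frac{\alpha^2}2+\eps\le\frac{(1-t)^2}2+\eps .
\]
Integrating over $t$ gives $\frac1h\sum_ap_a^2\le\frac13+2\eps$. Therefore $\OPT\ge(\frac23-13\eps)Z$. Letting $\eps\to0$ proves the lemma.
\end{proof}

\end{document}
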